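\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rrank}{rank_{ReLU}}
\DeclareMathOperator{\Par}{Par}
\newcommand{\R}{\mathbb{R}}

\title{The Complexity of\\ ReLU Matrix Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ReLU Matrix Decomposition (RMD) represents a sparse nonnegative matrix by the positive part of a low-rank matrix. It is used for compression, manifold learning and the completion of matrices whose negative entries are missing. Several algorithms are available but, to our knowledge, the complexity of the problem was unknown.

In this paper, we determine for which ranks RMD is tractable. The existence of an exact decomposition of rank at most $r$ can be decided in polynomial time for $r\leq 2$, is NP-hard for every fixed $r\geq 3$, and is complete for the existential theory of the reals for every fixed $r\geq 7$. The least squares problem is strongly NP-hard for every fixed $r\geq 1$, and for $r\geq 3$ it cannot be approximated within any factor unless P\,=\,NP.

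We also answer a question of Gillis, Porcelli and Seraghiti: the least squares problem has an optimal solution for every input if and only if $r=1$.
\end{abstract}

\section{Introduction}

\emph{ReLU Matrix Decomposition} (RMD) asks, given a nonnegative matrix $X$, for a low-rank matrix $\Theta$ such that
\begin{equation}
X\approx\Theta_+=\max(0,\Theta),
\end{equation}
the maximum being taken entrywise. The model was introduced by Saul \cite{Saul}. Its appeal is that the zeros of $X$ may be replaced by arbitrary negative numbers, which can lower the rank considerably. For instance, the matrix $\Theta_{ij}=1-(i-j)^2$ has rank at most three, and its positive part is the identity, whatever its size (see \cite{Del,Saul}). Applications include the compression of sparse data, low-dimensional embeddings and matrix completion with entries missing not at random; see \cite{GPS,Liu} and the references therein.

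Can such a decomposition be computed efficiently? The problem resembles matrix completion, since the positive entries of $\Theta$ are given and the others are not. However, in RMD the matrix $\Theta$ itself decides which entries are revealed, so the pattern of known entries must be the sign pattern of a low-rank matrix. In small rank this is a severe restriction, and hardness results for matrix completion do not apply.

Section~\ref{sec:rmd} states the problem, reviews earlier work and settles the existence of optimal solutions. Section~\ref{sec:exact} deals with exact decompositions. We give a polynomial-time algorithm for rank at most two, show that rank three is NP-hard by a reduction from the subset product problem, and show that rank seven is as hard as solving polynomial equations over the reals. Finally, Section~\ref{sec:ls} proves that the least squares problem is NP-hard for every rank, including rank one.

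\section{ReLU Matrix Decomposition (RMD)}\label{sec:rmd}

Given $X\in\R^{m\times n}_+$ and an integer $r\geq1$, the \emph{least squares RMD problem} is
\begin{equation}\label{LS}\tag{LS-RMD}
e_r(X)=\inf\big\{\,\|X-\Theta_+\|_F^2 \;\big|\; \rank(\Theta)\leq r\,\big\}.
\end{equation}
An \emph{exact decomposition} of $X$ is a matrix $\Theta$ with $\Theta_+=X$, and $\rrank(X)$ is the smallest rank of such a matrix. Most algorithms work with the latent formulation
\begin{equation}\label{Lat}\tag{Latent-RMD}
\inf\big\{\,\|Z-\Theta\|_F^2 \;\big|\; Z_+=X,\ \rank(\Theta)\leq r\,\big\}.
\end{equation}
The map $\Theta\mapsto\Theta_+$ is $1$-Lipschitz for the Frobenius norm, so the value of \eqref{Lat} is at least $e_r(X)$. Both values vanish if $\rrank(X)\leq r$.

We write $\Theta(I,J)$ for a submatrix, $\mathbf 1$ for a vector of ones and $w_-=(-w)_+$. Inputs are rational and encoded in binary. We use repeatedly that, if $\Theta(I,J)$ is invertible of order $s$, the Schur complement
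\[
\Theta-\Theta(:,J)\,\Theta(I,J)^{-1}\Theta(I,:)
\]
vanishes on the rows $I$ and has rank $\rank(\Theta)-s$.

\subsection{Earlier Work}

Work on RMD has been mainly algorithmic. Alternating schemes were proposed in \cite{Saul,Ser}, and convergence to stationary points was proved in \cite{GPS}. For symmetric positive semidefinite matrices, Liu et al.\ \cite{Liu} proved local strong convexity around a planted solution, and observed that gradient descent can stop at suboptimal points. We are not aware of a hardness result for RMD, or of a polynomial-time algorithm for a rank larger than one.

More is known about neighboring problems. With an arbitrary pattern of missing entries, rank-three completion is NP-hard \cite{Peeters} and equivalent to solving polynomial systems \cite{Shitov}, and rank-one least squares approximation is NP-hard \cite{GG11}. The complexity of the analogous model with an entrywise power in place of the ReLU is studied in \cite{GSSV}.

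Our reductions use two known devices. The first is to place large negative entries at the positions to be switched off, as Gillis and Glineur \cite{GG08} did to prove that rank-one nonnegative factorization of a signed matrix is NP-hard. The second is to realize sparse sign patterns in low rank with univariate polynomials, as in Alon, Frankl and R\"odl \cite{AFR}.

\subsection{Existence of Optimal Solutions}

Gillis, Porcelli and Seraghiti \cite{GPS} showed that the infimum in \eqref{Lat} need not be attained, and left the same question open for \eqref{LS}. The answer depends on the rank. For $r=1$, we have
\begin{equation}\label{rankone}
(wh^T)_+=w_+h_+^T+w_-h_-^T .
\end{equation}
Hence the positive parts of matrices of rank at most one are exactly the nonnegative matrices that, for some sets $I$ and $J$, vanish outside the two blocks $I\times J$ and $I^c\times J^c$ and have rank at most one on each block. They form a finite union of closed sets, so the infimum is attained.

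\begin{example}\label{ex}
For $t>1$, let
\[
X=\begin{pmatrix}1&1&1\\1&2&0\\1&1&2\end{pmatrix},\qquad
\Theta_t=\begin{pmatrix}1&1&1\\1&2&1-t\\1&1-1/t&2\end{pmatrix}.
\]
Then $\rank(\Theta_t)=2$ and $\|X-(\Theta_t)_+\|_F=1/t$, so $e_2(X)=0$. However, $X$ has determinant $1$ whatever number replaces its zero entry, so $\rrank(X)=3$.
\end{example}

The next lemma raises the rank in this example and in the reductions of Section~\ref{sec:exact}.

\begin{lemma}\label{pad}
Suppose that column $j_0$ of $X$ is entrywise positive. Let $X'$ be obtained by appending a copy of this column, and then the row $(1,\dots,1,2)$. Then $X'$ has a positive column and, for every $r$,
\[
\rrank(X')\leq r+1\iff\rrank(X)\leq r,\qquad e_{r+1}(X')=0\iff e_r(X)=0 .
\]
\end{lemma}
\begin{proof}
Appending the same column and row to a matrix $\Theta$ increases its rank by at most one. This gives both implications from right to left.

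Conversely, consider a sequence of matrices $\Theta'$ of rank at most $r+1$ with $\Theta'_+\to X'$. They converge to $X'$ at all its positive entries. Thus $d=\Theta'(:,n+1)-\Theta'(:,j_0)$ tends to the last unit vector, and the last row of $\Theta'$ is bounded. The matrix
\[
\Theta'-d\,\Theta'(m+1,:)/d_{m+1}
\]
is obtained by projecting the columns of $\Theta'$ along $d$, which lies in their span. It therefore has rank at most $r$. On the first $m$ rows it differs from $\Theta'$ by a matrix that tends to zero, and that equals zero if $\Theta'_+=X'$. Its leading $m\times n$ block proves the two other implications.
\end{proof}

\begin{theorem}\label{exist}
Problem \eqref{LS} has an optimal solution for every $X$ if and only if $r=1$.
\end{theorem}
\begin{proof}
The case $r=1$ was treated above. For $r\geq2$, apply Lemma~\ref{pad} $r-2$ times to Example~\ref{ex}.
\end{proof}

\section{Exact RMD}\label{sec:exact}

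\subsection{Ranks One and Two}

By \eqref{rankone}, deciding whether $\rrank(X)\leq1$ amounts to checking that the positive entries of $X$ form at most two rank-one blocks, on disjoint rows and columns. For rank two, we show that a bounded number of rows and columns determine all the others.

Call $X$ \emph{reduced} if it has no zero row, no row that is a positive multiple of another row, and likewise for its columns. Deleting such rows and columns does not change $\rrank(X)$.

\begin{lemma}\label{pivots}
If $X$ is reduced and $\rrank(X)\leq2$, there are sets $I$ of rows and $J$ of columns, each of size at most $32$, such that every row outside $I$ has two positive entries in the columns $J$, and every column outside $J$ has two positive entries in the rows $I$.
\end{lemma}
\begin{proof}
Write $X_{ij}=\max(0,u_i\cdot v_j)$ with $u_i,v_j\in\R^2$. Since $X$ is reduced, the $v_j$ are nonzero and have distinct directions. Divide the plane into four half-open quadrants. In each of them, select the first two and the last two vectors $v_j$ in angular order, or all of them if there are fewer than four. This gives a set $J_1$ of at most $16$ columns.

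The function $v\mapsto u_i\cdot v$ changes sign at most once as $v$ turns through a quadrant. Hence the set $N_i=\{j\mid X_{ij}>0\}$ meets each quadrant in an initial or a final segment, and
\[
|N_i\cap J_1|\geq\min(2,|N_i|).
\]
Two rows with the same one-element support would be proportional, so at most $16$ rows have $|N_i|=1$. Define a set $I_1$ of rows symmetrically. Let $I$ consist of $I_1$ and the rows with a single positive entry, and let $J$ consist of $J_1$ and the columns with a single positive entry.
\end{proof}

\begin{theorem}\label{two}
For $r\leq2$, one can decide in polynomial time whether $\rrank(X)\leq r$.
\end{theorem}
\begin{proof}
Let $r=2$. Reduce $X$ and enumerate the polynomially many pairs $(I,J)$ with the property of Lemma~\ref{pivots}. For each pair, take as unknowns the vectors $u_i$ $(i\in I)$ and $v_j$ $(j\in J)$, that is, at most $128$ real numbers.

For $i\notin I$, choose distinct $j,j'\in J$ with $X_{ij},X_{ij'}>0$. In any exact decomposition, $v_j$ and $v_{j'}$ have distinct directions. They are not opposite, since both have a positive product with $u_i$. We may therefore require $\det(v_j,v_{j'})\neq0$, and express $u_i$ by Cramer's rule from $u_i\cdot v_j=X_{ij}$ and $u_i\cdot v_{j'}=X_{ij'}$. We treat the columns outside $J$ in the same way.

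We now impose $u_i\cdot v_j=X_{ij}$ when $X_{ij}>0$, and $u_i\cdot v_j\leq0$ when $X_{ij}=0$. After multiplication by the squares of the denominators, these are polynomial conditions of bounded degree in a bounded number of variables. Their feasibility can be decided in polynomial time \cite{Ren}. Any solution is an exact decomposition. By Lemma~\ref{pivots}, if a decomposition exists, one of these systems has a solution.
\end{proof}

\subsection{Anchored Matrices}\label{sec:anchor}

The hardness proofs split the rank into two parts. A known matrix $K$ of rank $s$ switches off the unwanted positions, and an unknown matrix of rank $k$ carries the solution. A few positive rows and columns prevent $K$ from being altered.

An \emph{anchored matrix} is defined by the following data:
\begin{itemize}
\item a matrix $K$ of rank $s$, with a set $I_0$ of $s$ \emph{anchor rows} and a set $J_0$ of $s$ \emph{anchor columns} such that $K(I_0,J_0)$ is invertible;
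\item a set $\Omega$ of \emph{observed} positions, which contains the anchor columns entirely;
\item an \emph{offset} $C_{ij}$ for each $(i,j)\in\Omega$, equal to zero if $i\in I_0$ or $j\in J_0$, and such that $K_{ij}+C_{ij}>0$.
\end{itemize}
The anchored matrix $X$ equals $K+C$ on $\Omega$ and zero elsewhere. We call a column \emph{regular} if it is observed in all the anchor rows.

\begin{lemma}\label{anchor}
Let $X$ be an anchored matrix.
\begin{itemize}
\item[(a)] If a matrix $Y$ of rank at most $k$ satisfies $Y=C$ on $\Omega$ and $Y\leq-K$ outside $\Omega$, then $\rrank(X)\leq s+k$.
\item[(b)] Consider a sequence of matrices $\Theta$ of rank at most $s+k$ with $\Theta_+\to X$. All but finitely many of them can be written as
\begin{equation}\label{split}
\Theta=\Theta(:,J_0)\,G+UV,
\end{equation}
where $U$ has $k$ columns and, for every regular column $j$,
\[
(UV)_{ij}\to C_{ij}\ \text{ if }(i,j)\in\Omega,\qquad
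\limsup\,(UV)_{ij}\leq-K_{ij}\ \text{ otherwise}.
\]
For a single matrix with $\Theta_+=X$, these relations hold without limits.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take $\Theta=K+Y$.

For (b), note that $\Theta_{ij}\to X_{ij}$ on $\Omega$ and $\limsup\Theta_{ij}\leq0$ elsewhere. In particular, $\Theta(:,J_0)\to K(:,J_0)$, so $\Theta(I_0,J_0)$ is eventually invertible. Let $G=\Theta(I_0,J_0)^{-1}\Theta(I_0,:)$. The Schur complement $\Theta-\Theta(:,J_0)G$ has rank at most $k$, and we factor it as $UV$. If $j$ is regular,
\[
\Theta(:,J_0)\,G(:,j)\;\to\;K(:,J_0)\,K(I_0,J_0)^{-1}K(I_0,j)=K(:,j),
\]
because $K$ has rank $s$. The last assertion is the case of a constant sequence.
\end{proof}

\subsection{Rank Three}

\subsubsection*{The Subset Product Problem}

Given positive integers $a_1,\dots,a_n$ and $b$, the subset product problem asks whether $\prod_{i\in S}a_i=b$ for some $S\subseteq\{1,\dots,n\}$. It is NP-complete \cite[Problem SP14]{GJ}.

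We encode it with $s=2$ and $k=1$, so that the unknown is one number $u$ for each row. The rows come in pairs, and the two numbers of a pair are forced to have opposite signs. The positive numbers form one increasing chain, and the absolute values of the negative numbers form another. Each $a_i$ multiplies one of the two chains, according to a free choice of sign. One column makes the chains start at the same value, and another prescribes the ratio of their ends.

\subsubsection*{Construction}

Set
\[
a_{n+1}=2,\quad \Pi=a_1\cdots a_n,\quad \mu=\Pi/b^2,\quad H=2\max_{i\leq n+1}a_i,\quad T=4H,
\]
and let $g_{i,1}=2a_i$ and $g_{i,2}=2$ for $1\leq i\leq n+1$. All the $g_{i,e}$ lie in $[2,H]$.

Each row has an abscissa $t$. For each \emph{level} $\ell=0,\dots,2n+2$, there are two rows $(\ell,1)$ and $(\ell,2)$, both with abscissa $t_\ell=T^\ell$. The two anchor rows have abscissas $-M$ and $-M-1$, where $M=4T^{2n+2}$.

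Each column of $K$ is an affine function of the abscissa. The anchor columns are the functions $1$ and $M+2+t$, which are positive on all the rows. The other columns are the functions $-\varphi(t)$ listed below, with $e\in\{1,2\}$.
\begin{description}
\item[Start.] $\varphi(t)=t-3$. It is observed in $(0,1)$ and $(0,2)$, with offsets $1$ and $-1$.
\item[Item $(i,e)$, for $1\leq i\leq n+1$.] $\varphi(t)=\frac12+\frac{g_{i,e}\,t}{2t_{2i}}$. It is observed in $(2i-1,e)$ and $(2i,e)$, with offsets $1$ and $g_{i,e}$.
\item[Forward $(\ell,e)$, for $\ell\leq 2n$ even.] $\varphi(t)=\frac12+\frac{3t}{2t_{\ell+1}}$. It is observed in $(\ell,e)$, with offset $1$.
\item[Backward $(\ell,e)$, for $\ell$ odd.] $\varphi(t)=\frac12+\frac{t-t_{\ell-1}}{4t_\ell}$. It is observed in $(\ell,e)$, with offset $1$.
\item[End.] $\varphi(t)=(2\Pi+1)(t_{2n+1}-1-t)$. It is observed in $(2n+1,1)$, $(2n+1,2)$, $(2n+2,1)$ and $(2n+2,2)$, with offsets $1$, $-\mu$, $4$ and $-2\mu$.
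\end{description}
Every column except the end column is also observed in both anchor rows, with offset zero, and is therefore regular.

Let us check that $K+C>0$ on $\Omega$. For the start, item, forward and backward columns, we have $\varphi(t)=\alpha t+\beta$ with $\alpha\geq1/M$ and $\beta\leq1/2$, so $\varphi<0$ on the anchor rows. At every listed position, $\varphi$ is smaller than the offset: this follows from $2\leq g_{i,e}<T$, $T\geq16$ and $\mu\leq\Pi$. We thus obtain an anchored matrix $X$ with $s=2$, computable in polynomial time.

\begin{lemma}\label{yes3}
If $\prod_{i\in S}a_i=b$ for some $S$, then $\rrank(X)\leq3$.
\end{lemma}
\begin{proof}
Let $S'=S\cup\{n+1\}$, and define two sequences starting from $P_0=N_0=1$. Passing to an odd level doubles both. Passing to level $2i$ multiplies $(P,N)$ by $(2a_i,2)$ if $i\in S'$, and by $(2,2a_i)$ otherwise. Then $N_{2n+1}/P_{2n+1}=\mu$.

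Set $(u_{0,1},u_{0,2})=(1,-1)$. For $\ell\in\{2i-1,2i\}$, set
\[
(u_{\ell,1},u_{\ell,2})=
\begin{cases}(P_\ell,-N_\ell)&\text{if }i\in S',\\(-N_\ell,P_\ell)&\text{otherwise.}\end{cases}
\]
Let $u=0$ on the anchor rows and $v=0$ on the anchor columns. For any other column $j$, let $v_j=1/u_\rho$, where $\rho$ is the first row listed in its definition. Then $Y=uv^T$ equals $C$ on $\Omega$. By Lemma~\ref{anchor}(a), it remains to check that $Y\leq\varphi$ at the unobserved positions.

For the start column, $Y\leq H^\ell\leq T^\ell-3$ at every level $\ell\geq1$. For the end column, $Y\leq1\leq\varphi$ at the levels up to $2n$ and on the anchor rows.

For the other columns, $\varphi>0$ at all levels, so only the rows with the same sign as $u_\rho$ matter. There is one such row per level. From one level to the next, $Y$ is multiplied by a factor in $[2,H]$, which equals $2$ when the new level is odd. Below, $p\geq1$.
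\begin{itemize}
\item Item $(i,e)$. Below level $2i-1$, $Y\leq\frac12\leq\varphi$. At level $2i+p$, $Y\leq g_{i,e}H^p\leq g_{i,e}T^p/2\leq\varphi$.
\item Forward $(\ell,e)$. Below level $\ell$, $Y\leq\frac12\leq\varphi$. At level $\ell+1$, $Y=2=\varphi$. At level $\ell+1+p$, $Y\leq2H^p\leq\frac32T^p\leq\varphi$.
\item Backward $(\ell,e)$. At level $\ell-1$, $Y=\frac12=\varphi$. Below it, $Y\leq\frac14\leq\varphi$. At level $\ell+p$, $Y\leq H^p\leq T^p/4\leq\varphi$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{no3}
If $e_3(X)=0$, then $\prod_{i\in S}a_i=b$ for some $S$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{anchor}(b) with $k=1$ to a minimizing sequence. Every row $(\ell,e)$ has a nonzero offset in a regular column, so eventually $U_{\ell,e}\neq0$. Rescale so that $U_{0,1}=1$, and pass to a subsequence along which the signs of the $U_{\ell,e}$ are constant. The start and item columns give
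\begin{equation}\label{rigid}
U_{0,2}\to-1,\qquad U_{2i,e}/U_{2i-1,e}\to g_{i,e}.
\end{equation}
If $j$ is the forward or backward column of a row $\rho$, then $U_\rho V_j\to1$. Hence
\begin{equation}\label{ratio}
\limsup\;U_{\rho'}/U_\rho\leq\varphi(t_{\ell'})
\end{equation}
for every other row $\rho'$, at any level $\ell'$.

Let $\ell$ be odd. Both backward columns of this level have $\varphi(t_\ell)<1$. By \eqref{ratio}, the ratio $U_{\ell,1}/U_{\ell,2}$ and its inverse are eventually both smaller than $1$, so they are negative. Together with \eqref{rigid}, this shows that every level has one positive row and one negative row.

Now let $\rho$ and $\rho'$ be rows of the same sign at levels $\ell$ and $\ell+1$, with $\ell$ even. The forward column of $\rho$ gives $\limsup U_{\rho'}/U_\rho\leq2$, and the backward column of $\rho'$ gives $\limsup U_\rho/U_{\rho'}\leq\frac12$. Therefore $U_{\rho'}/U_\rho\to2$.

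By induction on the level, every $U_{\ell,e}$ has a nonzero limit $u_{\ell,e}$. Write $x=u_{2n+1,1}$ and $u_{2n+1,2}=-\lambda x$, with $\lambda>0$. Let $S$ be the set of $i\leq n$ for which $u_{2i,1}$ has the sign of $x$. Multiplying the ratios along the two chains yields
\begin{equation}\label{lambda}
\lambda=\frac{\prod_{i\leq n,\,i\notin S}a_i}{\prod_{i\in S}a_i}=\frac{\Pi}{\big(\prod_{i\in S}a_i\big)^2}.
\end{equation}

It remains to use the end column $j$. Let $I=\{(2n+1,1),(2n+2,1)\}$. These rows have distinct abscissas, so $K(I,J_0)$ is invertible. For $\rho\in\{(2n+1,2),(2n+2,2)\}$, the vector $w=\Theta(\rho,J_0)\,\Theta(I,J_0)^{-1}$ tends to the unit vector that selects the row of $I$ at the level of $\rho$. By \eqref{split},
\[
\Theta_{\rho j}-w\,\Theta(I,j)=\big(U_\rho-w\,U(I)\big)V_j .
\]
For the two choices of $\rho$, the left-hand side tends to $-(\mu+1)$ and $-(2\mu+4)$, while the coefficient of $V_j$ tends to $-(\lambda+1)x$ and $-(2\lambda+4)x$. Dividing, we get
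\[
\frac{2\lambda+4}{\lambda+1}=\frac{2\mu+4}{\mu+1},
\]
that is, $\lambda=\mu=\Pi/b^2$. By \eqref{lambda}, $\prod_{i\in S}a_i=b$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{three}
For every fixed $r\geq3$, it is NP-hard to distinguish the matrices with $\rrank(X)\leq r$ from those with $e_r(X)>0$. In particular, deciding whether $\rrank(X)\leq r$ is NP-hard.
\end{theorem}
\begin{proof}
Lemmas~\ref{yes3} and~\ref{no3} give the case $r=3$. The anchor columns are positive, so Lemma~\ref{pad} gives the other cases.
\end{proof}

\begin{corollary}
Unless P\,=\,NP, for every fixed $r\geq3$, no polynomial-time algorithm approximates the value of \eqref{LS} or \eqref{Lat} within any finite factor, even one depending on the input. Moreover, $\rrank(X)$ cannot be approximated within a factor smaller than $4/3$.
\end{corollary}
\begin{proof}
In Theorem~\ref{three}, both values are zero in the first case and positive in the second. For $r=3$, $\rrank(X)$ is at most $3$ in the first case and at least $4$ in the second.
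\end{proof}

\subsection{Rank Seven}

\subsubsection*{The Existential Theory of the Reals}

The class $\exists\R$ consists of the problems that reduce in polynomial time to the solvability of polynomial systems over $\R$. It contains NP. An instance of ETR-INV is a system $\Phi$ of equations of the forms
\[
x=1,\qquad x+y=z,\qquad xy=1 .
\]
Deciding whether $\Phi$ has a real solution is $\exists\R$-complete, even under the promise that every solvable instance has a solution with all variables in $[1/2,2]$. This is due to Abrahamsen, Adamaszek and Miltzow \cite{AAM}; see \cite[Section 2]{DKMR} for this formulation.

We first rewrite $\Phi$ in terms of inner products in the plane. The encoding follows the classical von Staudt constructions.

\begin{lemma}\label{plane}
From $\Phi$ one can construct in polynomial time a system of equations $p\cdot q=c$, with $c\in\{-1,0,1\}$, in two families of unknown vectors $p$ and $q$ of $\R^2$, such that:
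\begin{itemize}
\item[(a)] a real (resp.\ rational) solution of the system yields a real (resp.\ rational) solution of $\Phi$;
\item[(b)] a solution of $\Phi$ in $[1/2,2]$ yields a solution of the system with $\|p\|\leq\sqrt8$ and $1/2\leq\|q\|\leq\sqrt8$ for all $p$ and $q$.
\end{itemize}
\end{lemma}
\begin{proof}
Introduce $p_1,p_2$ in the first family and $q_1,q_2,d$ in the second. Impose $p_k\cdot q_l=\delta_{kl}$, $p_1\cdot d=1$ and $p_2\cdot d=-1$. After a change of basis, $p_1=q_1=(1,0)$, $p_2=q_2=(0,1)$ and $d=(1,-1)$.

For $f\in\{q_1,q_2,d\}$, let $\Par(q,q';f)$ stand for the equations
\[
p\cdot f=0,\qquad p\cdot q=1,\qquad p\cdot q'=1,
\]
where $p$ is a new unknown. They imply that $q-q'$ is a multiple of $f$. The vectors $a_x$, $b_x$ and $w$ below belong to the second family, and $w$ is new for each equation of $\Phi$.
\begin{itemize}
\item For each variable $x$, impose $p_2\cdot a_x=0$, $p_1\cdot b_x=0$ and $\Par(a_x,b_x;d)$. Then $a_x=(x,0)$ and $b_x=(0,x)$ for some number, which we take as the value of $x$.
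\item For $x=1$, impose $p_1\cdot a_x=1$.
\item For $x+y=z$, impose $\Par(w,a_x;q_2)$, $\Par(w,b_y;q_1)$ and $\Par(w,a_z;d)$. The first two give $w=(x,y)$, and the third gives $x+y=z$.
\item For $xy=1$, impose $p_1\cdot w=1$ and $\Par(w,b_y;q_1)$, so that $w=(1,y)$. With a new unknown $p$, impose $p\cdot a_x=1$, $p\cdot q_2=-1$ and $p\cdot w=0$. Then $p=(1/x,-1)$ and $xy=1$.
\end{itemize}
This proves (a). For (b), give $a_x$, $b_x$ and $w$ the values just described. The new unknowns $p$ can then be taken of the forms $(1/x,0)$, $(0,1/x)$, $(1/x,1/x)$ and $(1/x,-1)$, where $x$ is a variable of $\Phi$. All the bounds hold.
\end{proof}

\begin{theorem}\label{seven}
For every fixed $r\geq7$, deciding whether $\rrank(X)\leq r$ is $\exists\R$-complete, even for integer matrices with polynomially bounded entries.
\end{theorem}
\begin{proof}
The conditions $(WH)_{ij}=X_{ij}$ for $X_{ij}>0$ and $(WH)_{ij}\leq0$ for $X_{ij}=0$, on factors $W$ and $H$ of inner dimension $r$, show that the problem is in $\exists\R$. By Lemma~\ref{pad}, it suffices to prove hardness for $r=7$. We encode the system of Lemma~\ref{plane} in an anchored matrix with $s=5$, and take $k=2$.

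The main rows are numbered $t=1,\dots,T$. There is one row $t_p$ for each unknown $p$, and there are two consecutive rows $i_q$ and $i_q+1$ for each unknown $q$. Each column of $K$ is a polynomial $\kappa$ of degree four, whose entry in row $t$ is $\kappa(t)$.
\begin{itemize}
\item Each equation $p\cdot q=c$ has the column
\[
\kappa(t)=2-10(t-i_q)(t-i_q-1)(t-t_p)^2 .
\]
It is observed in the rows $i_q$, $i_q+1$ and $t_p$, with offsets $1$, $0$ and $c$.
\item Each unknown $q$ has an auxiliary column $\kappa(t)=2-10(t-i_q)^2(t-i_q-1)^2$. It is observed in the rows $i_q$ and $i_q+1$, with offsets $0$ and $1$.
\item The anchor columns are $T^4+1-t^4$ and $T^4+1-t^4+t^l$ for $l=0,\dots,3$. They form a basis of the polynomials of degree at most four, and are positive on the main rows.
\end{itemize}
The columns of the first two kinds equal $2$ on their observed main rows, and are at most $-8$ on the other main rows.

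The anchor rows are the functionals $\kappa\mapsto\kappa(\tau)-M\kappa_4$ for $\tau=1,\dots,5$. Here $\kappa_4\leq-1$ is the coefficient of $t^4$, and $M=1+\max_{\kappa,\tau}|\kappa(\tau)|$. They are positive on every column, and we declare them entirely observed, so all columns are regular. Their matrix in the monomial basis is a Vandermonde matrix in which $M$ times the first column has been subtracted from the last. Hence $K(I_0,J_0)$ is invertible. The resulting matrix $X$ has polynomially bounded integer entries.

Suppose that $\Phi$ is solvable, and take the vectors of Lemma~\ref{plane}(b). Let $q^\perp$ be $q$ rotated by a right angle. Assign $p$ to the row $t_p$, and assign $q/\|q\|^2$ and $q^\perp/\|q\|^2$ to the rows $i_q$ and $i_q+1$. Assign $q$ to the column of every equation involving $q$, and $q^\perp$ to its auxiliary column. Assign zero to all anchors. The matrix $Y$ of inner products has rank at most two, equals $C$ on $\Omega$, and has entries at most $8$. By Lemma~\ref{anchor}(a), $\rrank(X)\leq7$.

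Conversely, suppose that $\rrank(X)\leq7$. Lemma~\ref{anchor}(b) gives $U$ and $V$, of inner dimension two, with $UV=C$ on $\Omega$. Let $F_q$ be the $2\times2$ matrix formed by the rows $i_q$ and $i_q+1$ of $U$. Each $q$ occurs in some equation. The matrix $F_q$ maps the column of $V$ of any such equation to $(1,0)^T$, and the auxiliary column of $q$ to $(0,1)^T$. Thus $F_q$ is invertible, and all the equations involving $q$ have the same column of $V$. Taking this column as $q$, and the row $t_p$ of $U$ as $p$, solves the system. By Lemma~\ref{plane}(a), $\Phi$ is solvable.
\end{proof}

\begin{corollary}
There is an integer matrix with an exact decomposition of rank at most seven, but with no rational one.
\end{corollary}
\begin{proof}
Apply the construction to the system $z=1$, $y+z=x$, $xy=1$. It has no rational solution, and its solution with $x=(1+\sqrt5)/2$ lies in $[1/2,2]$. If $\Theta$ were rational, then $U$ and $V$ could be chosen rational, and Lemma~\ref{plane}(a) would give a rational solution.
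\end{proof}

\section{Least Squares RMD}\label{sec:ls}

Exact decompositions of rank one or two are easy to recognize. We now show that \eqref{LS} is nevertheless hard for these ranks, as for all the others.

\subsection{Rank One}

In positive 2-in-4-SAT, one is given Boolean variables $x_1,\dots,x_\ell$ and constraints $x_a+x_b+x_c+x_d=2$, and asks whether they can all be satisfied. This problem is NP-complete by Schaefer's dichotomy theorem \cite{Sch}.

Let $n=2\ell$, and index the coordinates of $z\in\R^n$ by $i^+$ and $i^-$ for $1\leq i\leq\ell$. Let $B$ be the integer matrix whose rows are the linear forms
\[
\begin{array}{ll}
z_{i^+}+z_{i^-}-z_{1^+}-z_{1^-}&\text{for }2\leq i\leq\ell,\\[2pt]
z_{a^+}+z_{b^+}-z_{c^-}-z_{d^-}&\text{for each constraint.}
\end{array}
\]
Then $B\mathbf1=0$. If $S$ is a nonempty proper set of coordinates with $B\mathbf1_S=0$, the first rows force $S$ to contain exactly one element of each pair $\{i^+,i^-\}$. The other rows then say that $x_i=(\mathbf1_S)_{i^+}$ satisfies the constraints. Conversely, every satisfying assignment gives such a set $S$, with $|S|=n/2$.

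Define
\[
\gamma=\|B\|_F^2,\qquad \kappa=\gamma n,\qquad \alpha=n(\kappa^2+3),
\]
\[
A=\gamma\mathbf1\mathbf1^T-B^TB,\qquad X=\alpha I+A .
\]
The matrix $A$ is entrywise nonnegative, and its eigenvalues lie in $[-\gamma,\kappa]$. Hence $X$ is a nonnegative, positive semidefinite integer matrix with polynomially bounded entries, and $\|X\|_2\leq\alpha+\kappa$.

\begin{lemma}\label{gap}
Let $\tau=\|X\|_F^2-2\alpha^2-2\alpha\kappa$. If the instance is satisfiable, then $e_1(X)\leq\tau$. Otherwise, $e_1(X)\geq\tau+3$.
\end{lemma}
\begin{proof}
Suppose that the instance is satisfiable. Let $f$ and $f'$ be the unit vectors proportional to the indicators of $S$ and of its complement. Then $f^TXf=f'^TXf'=\alpha+\kappa/2$. The rank-one matrix $\Theta=(\alpha+\kappa/2)(f-f')(f-f')^T$ has positive part $(\alpha+\kappa/2)(ff^T+f'f'^T)$, and its error is
\[
\|X\|_F^2-2(\alpha+\kappa/2)^2\leq\tau .
\]

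Suppose now that the instance is unsatisfiable. We first show that nonnegative unit vectors $p_1,p_2$ with disjoint supports satisfy
\begin{equation}\label{twovec}
(p_1^TXp_1)^2+(p_2^TXp_2)^2\leq2\alpha^2+2\alpha\kappa-3 .
\end{equation}
Let $S$ be the support of $p_1$, which is a nonempty proper set. Let $f=\mathbf1_S/\sqrt{|S|}$, $\psi=1-(f^Tp_1)^2$ and $a_k=p_k^TAp_k\geq0$. We have $(\mathbf1^Tp_1)^2=|S|(1-\psi)$ and $(\mathbf1^Tp_2)^2\leq n-|S|$, so
\[
\kappa-a_1-a_2\geq\gamma\psi+\|Bp_1\|^2 .
\]
On the other hand, $B\mathbf1_S$ is a nonzero integer vector, and $f=(f^Tp_1)p_1+h$ with $\|h\|^2=\psi$. Therefore
\[
1/n\leq\|Bf\|^2\leq2\|Bp_1\|^2+2\gamma\psi .
\]
It follows that $a_1+a_2\leq\kappa-1/(2n)$, and hence
\[
(\alpha+a_1)^2+(\alpha+a_2)^2\leq2\alpha^2+2\alpha\kappa-\alpha/n+\kappa^2,
\]
which is \eqref{twovec}.

Let $\Theta$ have rank at most one. If $\Theta_+$ also has rank at most one, then
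\[
\|X\|_F^2-\|X-\Theta_+\|_F^2\leq(\alpha+\kappa)^2\leq2\alpha^2+2\alpha\kappa-3 .
\]
Otherwise, \eqref{rankone} gives $\Theta_+=\sigma_1p_1q_1^T+\sigma_2p_2q_2^T$, where $(p_1,p_2)$ and $(q_1,q_2)$ are pairs of nonnegative unit vectors with disjoint supports. Since $X$ is positive semidefinite,
\begin{align*}
\|X\|_F^2-\|X-\Theta_+\|_F^2
&=\sum_k\big(2\sigma_k\,p_k^TXq_k-\sigma_k^2\big)\leq\sum_k(p_k^TXq_k)^2\\
&\leq\frac12\sum_k\Big((p_k^TXp_k)^2+(q_k^TXq_k)^2\Big).
\end{align*}
We conclude by applying \eqref{twovec} to both pairs.
\end{proof}

\subsection{Arbitrary Rank}

Repeating $X$ along the diagonal is not a valid way to increase the rank, as the identity matrix shows. We use a heavy positive border instead.

\begin{theorem}\label{ls}
For every fixed $r\geq1$, \eqref{LS} is NP-hard, even for integer matrices with polynomially bounded entries. It has no fully polynomial-time approximation scheme unless P\,=\,NP.
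\end{theorem}
\begin{proof}
Lemma~\ref{gap} is the case $r=1$. Let $r=s+1$ with $s\geq1$, let $X$ be as above, and set $E=\lceil\|X\|_F\rceil$ and $\Lambda=200E^3sn$. Define
\[
\hat X=\begin{pmatrix}\Lambda I_s+3E\,\mathbf1\mathbf1^T&3E\,\mathbf1\mathbf1^T\\3E\,\mathbf1\mathbf1^T&X\end{pmatrix}.
\]
Let $\Theta$ be partitioned in the same way, and suppose that $\|\hat X-\Theta_+\|_F\leq2E$, or that $\Theta$ agrees with $\hat X$ outside the lower right block. The entries of $\hat X$ outside that block are at least $3E$. So, in both cases, $\Theta$ is positive there and within $2E$ of $\hat X$ in Frobenius norm. Consequently $\|\Theta_{11}-\Lambda I_s\|_2\leq5Es\leq\Lambda/2$, and $\Theta_{12}$ and $\Theta_{21}$ have Frobenius norm at most $5E\sqrt{sn}$. This gives
\begin{equation}\label{small}
\|\Theta_{21}\Theta_{11}^{-1}\Theta_{12}\|_F\leq\frac{50E^2sn}{\Lambda}=\frac1{4E}.
\end{equation}

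Given $Y$ of rank at most one, let $\Theta$ agree with $\hat X$ outside the lower right block, and set $\Theta_{22}=Y+\Theta_{21}\Theta_{11}^{-1}\Theta_{12}$. Then $\rank(\Theta)\leq r$, and \eqref{small} yields
\[
\sqrt{e_r(\hat X)}\leq\sqrt{e_1(X)}+\frac1{4E}<2E .
\]
Conversely, let $\Theta$ have rank at most $r$ and satisfy $\|\hat X-\Theta_+\|_F\leq2E$. Then $Y=\Theta_{22}-\Theta_{21}\Theta_{11}^{-1}\Theta_{12}$ has rank at most one, and \eqref{small} yields
\[
\sqrt{e_1(X)}\leq\|X-Y_+\|_F\leq\|\hat X-\Theta_+\|_F+\frac1{4E}.
\]
Thus $\sqrt{e_r(\hat X)}$ and $\sqrt{e_1(X)}$ differ by at most $1/(4E)$. Since $e_1(X)\leq E^2$, we obtain $|e_r(\hat X)-e_1(X)|<1$.

By Lemma~\ref{gap}, $e_r(\hat X)<\tau+1$ for satisfiable instances and $e_r(\hat X)>\tau+2$ for the others. All the numbers involved are polynomially bounded, so an inverse polynomial relative error suffices to separate the two cases.
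\end{proof}

\section{Conclusion}

We have located the boundary of tractability of RMD. Exact decomposition is in P for ranks one and two, is NP-hard from rank three on, and is $\exists\R$-complete from rank seven on. The least squares problem is strongly NP-hard for every rank and inapproximable from rank three on, and its infimum is always attained only in rank one.

Some finer questions are not answered here. The reduction of Theorem~\ref{three} uses numbers of exponential magnitude. For $3\leq r\leq6$, we do not know whether the exact problem is strongly NP-hard, nor whether it belongs to NP. Our results also leave room for constant-factor approximations of \eqref{LS} in ranks one and two. Finally, the algorithm of Theorem~\ref{two} only establishes polynomial-time solvability, and is not meant for practical use.

\end{document}
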